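\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-2}
\usepackage{physics}
\usepackage{booktabs}
\newcommand{\Ntot}{N_{\rm tot}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Avalanche-free continuous Rydberg dressing at any system size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg dressing gives long-lived atomic states switchable interactions, but blackbody transitions to contaminant states cause a collective loss that worsens with atom number.
Removing contaminants by autoionization has extended lifetimes tenfold for up to 144 atoms, at a duty cycle of about 8\%.
We prove, from the many-body master equation, that a size-independent lifetime can be guaranteed at unit duty cycle.
It suffices that one energy $W$, a branching-weighted contaminant interaction, lies below the laser detuning $\Delta$.
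The lifetime then exceeds roughly $(1-W/\Delta)^2$ times the single-atom limit, and large losses are exponentially unlikely.
An explicit family of arrays shows that the threshold cannot be raised in general.
For strontium with dipolar exchange, we estimate that a cryogenic microwave filter would guarantee 80\% of the single-atom lifetime at present laser parameters, for any number of atoms.
These theoretical results give a design rule for scalable dressing.
\end{abstract}

\maketitle

Arrays of neutral atoms combine long coherence times with the strong interactions of Rydberg states.
Rydberg dressing makes both available at once, by using a detuned laser to admix a Rydberg state $\ket{r}$ into a long-lived state~\cite{johnson,henkel,pupillo,gil}.
It has produced two-atom entanglement~\cite{jau}, Ising dynamics~\cite{zeiher}, spin squeezing~\cite{eckner,hines} and itinerant models with nonlocal interactions~\cite{guardado}.

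Large dressed ensembles are limited by blackbody radiation (BBR), which transfers $\ket{r}$ to contaminant Rydberg states of opposite parity.
Dipolar exchange with a contaminant brings other atoms into resonance, and these produce further contaminants~\cite{goldschmidt,aman,zeiher,boulier,festa}.
The first contaminant appears $\Ntot$ times sooner among $\Ntot$ atoms than in one, and the usable time is commonly taken to shrink accordingly~\cite{boulier,zhang}.
The ensuing dynamics are strongly correlated, and homogeneous mean-field models underestimate their speed~\cite{boulier,young}.

Stroboscopic Rydberg dressing (SRD) interrupts the avalanche with dark intervals~\cite{boulier,hines}.
Cao \emph{et al.}~\cite{cao} shortened these intervals by autoionization (AI) and improved lifetimes tenfold for up to 144 atoms.
Waiting for the ions to leave held their duty cycle near 8\%, and their single-atom lifetime fell below that of continuous Rydberg dressing (CRD), apparently because of the repeated ramps.
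Cryogenic shielding preserves the duty cycle.
Zhang \emph{et al.}~\cite{zhang} used it to lower avalanche rates by up to 22\%, but the rates remained proportional to $\Ntot$.
Since spontaneous emission creates contaminants even at zero temperature~\cite{boulier}, a scalable scheme must tolerate their presence.

In this Letter, we prove that CRD can tolerate contaminants at any system size.
We first give a condition under which the lifetime stays near the single-atom limit and large losses are exponentially rare.
No mean-field, rate-equation or weak-dressing approximation is made.
We then show that the threshold in this condition is optimal.
Finally, we estimate how it can be met for the strontium array of Ref.~\cite{cao}.
The work is analytical throughout, and we report no experiment or simulation.

Our model consists of $\Ntot$ pinned atoms with qubit states $\ket{g}$ and $\ket{e}$, the Rydberg state $\ket{r}$, finitely many contaminant states $\ket{\alpha}$, and an inert state $\ket{\ell}$ that represents loss.
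We set $\hbar=1$ and write $n_j^a=\dyad{a}_j$, $N_a=\sum_j n_j^a$ and $X=\sum_j(\dyad{r}{e}_j+{\rm h.c.})$.
The Hamiltonian is $H=H_d+\sum_\alpha H_\alpha$, with
\begin{align}
H_d&=\Delta N_r+\frac{\Omega}{2}X+H_V,\quad
H_V=\sum_{i<j}V_{ij}n_i^rn_j^r,\\
H_\alpha&=\sum_{i\ne j}\left(J^\alpha_{ij}\dyad{r_i\alpha_j}{\alpha_ir_j}+U^\alpha_{ij}n_i^\alpha n_j^r\right).
\end{align}
All couplings are real and symmetric in $i,j$.
We take the usual soft-core signs, $\Delta>0$ and $V_{ij}\ge0$.
Each atom decays independently under a Lindblad equation.
The state $\ket{r}$ decays at rate $\Gamma$, to $\ket{\alpha}$ with probability $b_\alpha$ and otherwise to $\ket{\ell}$.
Each $\ket{\alpha}$ decays to $\ket{\ell}$ with lifetime $\tau_\alpha$.
For $U=0$, these are the interactions commonly used to describe contaminants~\cite{young,zhang}.
We also allow any shifts with $\sum_\alpha b_\alpha U^\alpha_{ij}\le V_{ij}$, which includes all attractive ones.

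Our central result depends on the contaminants only through
\begin{equation}
\begin{split}
W&=\sum_\alpha b_\alpha w_\alpha(1+\Gamma\tau_\alpha),\\
w_\alpha&=\max_i\sum_{j\ne i}\max\left(|J^\alpha_{ij}|-U^\alpha_{ij},\,0\right).
\end{split}
\label{eq:W}
\end{equation}
Here $w_\alpha$ bounds the binding energy of one contaminant.
For dipolar exchange in one or two dimensions, it stays finite as $\Ntot\to\infty$.
Suppose that no atom has decayed at $t=0$, and let $N_d=\langle N_e+N_r\rangle_0$.
We define the survival $S(t)=\langle N_e+N_r\rangle_t/N_d$ and the mean lifetime $\bar\tau=\int_0^\infty S\,dt$, which is the $1/e$ time when the decay is exponential.
If $W<\Delta$, then for every atom number, geometry and initial qubit state~\cite{supp},
\begin{equation}
\bar\tau\ \ge\ \frac1\Gamma\left[1+\frac{4(\Delta-W+\epsilon)^2}{\Omega^2}\right].
\label{eq:life}
\end{equation}
The quantity $\epsilon=-\langle H\rangle_0/N_d$ vanishes if the laser is switched on abruptly, and is the magnitude of the light shift per atom after an adiabatic ramp.
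For one adiabatically dressed atom, $W=0$ and the right side equals the decay-limited lifetime $\tau_1=1/(\Gamma p_1)$, where $p_1$ is the Rydberg fraction of the dressed state.
For weak dressing, $\beta=\Omega/2\Delta\ll1$, the right side is approximately $(1-W/\Delta)^2\tau_1$.

The bound follows from energy conservation in the rotating frame.
A real Rydberg excitation costs an energy of about $\Delta$ or more.
Facilitation borrows this energy from a negative pair potential, and the array gains energy only when a decay breaks the pair.
A contaminant can supply at most $w_\alpha$ through its own decay, and at most $\Gamma w_\alpha$ per unit time through the decay of its neighbors.
On average, each Rydberg decay therefore supplies at most $W$.
For $W<\Delta$, this is too little to replace the excitation that decayed.
Branching criteria for facilitation have been obtained in mean-field theory~\cite{mischke}, and the sum $\sum_\alpha b_\alpha w_\alpha\tau_\alpha$ is a lattice analog of the interaction volume of Ref.~\cite{goldschmidt}.
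We turn the energy argument into an operator inequality, which holds however the contaminants hop, cluster or become entangled.

The same inequality controls early times and fluctuations.
Let $p_W=\Omega^2/[\Omega^2+4(\Delta-W)^2]$, and let $N_L$ count the atoms that have decayed.
For an adiabatically dressed initial state and any $\delta>0$,
\begin{gather}
1-S(t)\le\Gamma p_Wt,\label{eq:early}\\
\Pr\left[N_L\ge(1+\delta)\Gamma p_W\Ntot t+m\right]\le e^{-m/m_0}
\label{eq:tail}
\end{gather}
for all $t,m\ge0$, with $m_0$ independent of $\Ntot$ and $t$~\cite{supp}.
Collective loss appears experimentally as a second peak near zero survival~\cite{zeiher,cao}.
For $\Gamma p_Wt<1$, Eq.~(\ref{eq:tail}) makes the weight of that peak exponentially small in $\Ntot$, although the number of contaminants is extensive.
Our value of $m_0$ is conservative, so this last statement is useful mainly for very large arrays.

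The threshold $W=\Delta$ is optimal.
For every ratio $W/\Delta>1$, we construct arrays whose loss exceeds $\Gamma\beta^2t$ by an arbitrarily large factor~\cite{supp}.
Their contaminants decay in several steps, a case that our bounds also cover.
With single-step decay, the construction works for every $W/\Delta>2$.
These examples use abstract interaction graphs, so a particular planar array may remain stable at larger $W$.

\begin{table}
\caption{\label{tab:main}\textbf{Lifetime bounds for a strontium array of any size.}
We evaluate Eq.~(\ref{eq:life}) with $\epsilon=0$, $U=0$, $\Omega=2\pi\times3$\,MHz, semiclassical matrix elements and an assumed $\Gamma\tau_\alpha=4$.
The filter multiplies the rates near 40\,GHz by $\eta$.
A dash means $W>\Delta$.}
\begin{tabular}{ccccc}
\toprule
 & & $W/2\pi$ & \multicolumn{2}{c}{Bound on $\bar\tau/\tau_1$ at $\Delta/2\pi=$}\\
$T$ (K) & $\eta$ & (MHz) & 6\,MHz & 12\,MHz\\
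\midrule
300 & 1 & 1100 & -- & --\\
4 & 1 & 23 & -- & --\\
300 & $10^{-3}$ & 5.1 & 0.07 & 0.32\\
45 & $10^{-3}$ & 0.9 & 0.65 & 0.82\\
4 & $10^{-2}$ & 0.3 & 0.81 & 0.92\\
\bottomrule
\end{tabular}
\end{table}

To see what the condition requires in practice, we consider the $5s47s\,{}^3S_1$ state of $^{88}$Sr on a square lattice of spacing $1.725\,\mu$m, one of the spacings of Ref.~\cite{cao}.
In free space at room temperature, $W$ exceeds $\Delta$ by two orders of magnitude (Table~\ref{tab:main}).
However, both $b_\alpha$ and $w_\alpha$ scale as the square of a dipole matrix element.
The two adjacent $P$ manifolds, about 40\,GHz away, thus contribute 99.7\% of $W$.
The corresponding rubidium states were identified as the avalanche triggers in Ref.~\cite{zhang}.
A square conducting tube of side 3\,mm has no propagating mode below 50\,GHz, so it inhibits both stimulated and spontaneous decay to these states.
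Such inhibition goes back to Kleppner~\cite{kleppner}, and hollow waveguides have been proposed for circular-state arrays~\cite{cohen}.
Suppressing both decay channels to avoid avalanches was suggested in Ref.~\cite{boulier}.
Equation~(\ref{eq:life}) shows that a fixed, partial suppression is enough for all $\Ntot$.

With a hundredfold suppression at 4\,K, we obtain $\bar\tau\ge0.8\,\tau_1$ at the Rabi frequency and detuning of Ref.~\cite{cao}.
The interaction is then always on, so its time average is about twelve times that of SRD at 8\% duty cycle.
Contaminant lifetimes need not be known if AI is applied occasionally.
For square pulses of duration $t_p$ separated by AI, each $\tau_\alpha$ in $W$ can be replaced by $\min(\tau_\alpha,t_p)$, and the fraction of atoms lost per pulse is at most~\cite{supp}
\begin{equation}
\frac{\Omega^2}{4(\Delta-W)^2}\,(\Gamma t_p+4).
\label{eq:pulse}
\end{equation}
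For the last row of Table~\ref{tab:main}, with $\Delta=2\pi\times12$\,MHz and $t_p=0.5$\,ms, this is 25\% for any $\tau_\alpha$, compared with 14\% for an isolated atom.
The $2.3\,\mu$s dead time of Ref.~\cite{cao} then leaves a duty cycle of 99.5\%.

These numbers are estimates within the exchange model and do not certify an apparatus.
They omit laser noise, motion, collective emission, later generations of Rydberg states, photoions and van der Waals shifts involving contaminants.
Static shifts from the last two can be added to $W$.
Because $W$ charges every contaminant with its worst case, they may require a larger spacing or detuning~\cite{supp}.
Our benchmark is also the single-atom lifetime, which is shorter than the blockade-enhanced limit considered in Ref.~\cite{cao}.

In conclusion, we have proved that continuous dressing with $W<\Delta$ has a lifetime bounded independently of system size, close to the single-atom limit when $W\ll\Delta$.
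Within the model, this extends the suppression of collective loss from 144 atoms at 8\% duty cycle to any number of atoms at unit duty cycle, at the cost of controlling the microwave environment.
Since $W$ is built from one- and two-atom data, a design can be checked without a many-body calculation.
A natural next step is to bound the dephasing of the surviving qubits, which would give similar guarantees for spin squeezing.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\setcounter{table}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}

\begin{center}
\textbf{\large Supplementary Material for Avalanche-free continuous Rydberg dressing at any system size}
\end{center}

\section{Energy balance}

\subsection{Operator inequality}

Here we derive the inequality behind all of our bounds.
We use the general method of Lyapunov operators for quantum Markov systems~\cite{pan}.
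Observables obey $d\langle O\rangle/dt=\langle\cL O\rangle$, where
\begin{equation}
\cL O=i[H,O]+\cD O,\qquad
\cD O=\sum_L\left(L^\dagger OL-\tfrac12\{L^\dagger L,O\}\right).
\end{equation}
The jump operators on each site are $\sqrt{\Gamma b_\alpha}\dyad{\alpha}{r}$, $\sqrt{\Gamma(1-b)}\dyad{\ell}{r}$ and $\tau_\alpha^{-1/2}\dyad{\ell}{\alpha}$, with $b=\sum_\alpha b_\alpha$.
On one site,
\begin{equation}
\begin{aligned}
\cD n^r&=-\Gamma n^r, &
\cD n^\alpha&=\Gamma b_\alpha n^r-\tau_\alpha^{-1}n^\alpha,\\
\cD\dyad{r}{e}&=-\tfrac12\Gamma\dyad{r}{e},\qquad &
\cD\dyad{r}{\alpha}&=-\tfrac12(\Gamma+\tau_\alpha^{-1})\dyad{r}{\alpha}.
\end{aligned}
\end{equation}
Since $\cD$ is a sum of single-site maps, it obeys the product rule for operators on different sites.
Hence
\begin{align}
\cD H_d&=-\Gamma\left(\Delta N_r+\tfrac14\Omega X+2H_V\right),\label{eq:DHd}\\
\cD H_\alpha&=-(\Gamma+\tau_\alpha^{-1})H_\alpha+2\Gamma b_\alpha\sum_{i<j}U^\alpha_{ij}n_i^rn_j^r.\label{eq:DHa}
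\end{align}
The exchange term of a pair has eigenvalues $\pm J^\alpha_{ij}$ on the span of $\ket{r_i\alpha_j}$ and $\ket{\alpha_ir_j}$, and vanishes elsewhere.
Therefore
\begin{equation}
H_\alpha\ge\sum_{i\ne j}\left(U^\alpha_{ij}-|J^\alpha_{ij}|\right)n_i^\alpha n_j^r\ge-w_\alpha N_\alpha.
\label{eq:Ha}
\end{equation}

We now assign the energy $c_\alpha=w_\alpha(1+\Gamma\tau_\alpha)$ to each contaminant, and define $K_c=\sum_\alpha(H_\alpha+c_\alpha N_\alpha)$.
This operator satisfies
\begin{equation}
K_c\ge0,\qquad \cD K_c\le\Gamma WN_r+2\Gamma H_V.
\label{eq:Kc}
\end{equation}
The first inequality follows from Eq.~(\ref{eq:Ha}) and $c_\alpha\ge w_\alpha$.
For the second, Eq.~(\ref{eq:Ha}) bounds the first term of Eq.~(\ref{eq:DHa}) by $c_\alpha N_\alpha/\tau_\alpha$.
This cancels the negative term in $\cD(c_\alpha N_\alpha)=\Gamma b_\alpha c_\alpha N_r-c_\alpha N_\alpha/\tau_\alpha$, and the positive terms sum to $\Gamma WN_r$.
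The last terms of Eq.~(\ref{eq:DHa}) sum to at most $2\Gamma H_V$, by our assumption on $U$.

Because $H$ conserves every $N_\alpha$, it commutes with $K=H_d+K_c$.
Adding Eqs.~(\ref{eq:DHd}) and (\ref{eq:Kc}) gives
\begin{equation}
\cL K\le-\Gamma\left(\Delta_WN_r+\tfrac14\Omega X\right),\qquad \Delta_W=\Delta-W.
\label{eq:drift}
\end{equation}
The right side contains only single-atom operators.
We take $\Omega>0$ and $\Delta_W>0$.
For any $y>0$, the operator $\dyad{v}$ with $\ket{v}=y^{1/2}\ket{r}+y^{-1/2}\ket{e}$ is positive, so
\begin{equation}
X\ge-yN_r-N_e/y.
\label{eq:X}
\end{equation}
Let $\beta_W=\Omega/2\Delta_W$, so that $p_W=\beta_W^2/(1+\beta_W^2)$.
Choosing $y=1/\beta_W$ and then using $N_e\le\Ntot-N_r$ yields
\begin{equation}
\cL K\le-\tfrac12\Gamma\Delta_W\left(N_r-\beta_W^2N_e\right)\le-\Gamma\mu\left(N_r-p_W\Ntot\right),
\qquad \mu=\tfrac12\Delta_W(1+\beta_W^2).
\label{eq:drift2}
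\end{equation}

\subsection{Lifetime and early-time loss}

Define $I_a=\int_0^t\langle N_a\rangle\,dt'$ for $a=e,r$.
The Hamiltonian conserves $N_e+N_r$, so $N_d[1-S(t)]=\Gamma I_r$.
We integrate Eq.~(\ref{eq:drift}), insert Eq.~(\ref{eq:X}) and optimize over $y$ to find
\begin{equation}
\Gamma\left(\Delta_WI_r-\tfrac12\Omega\sqrt{I_rI_e}\right)\le\langle K\rangle_0-\langle K\rangle_t.
\label{eq:int}
\end{equation}

To prove Eq.~(\ref{eq:life}), we may assume that $\bar\tau$ is finite.
Since $S$ is nonincreasing, it then tends to zero, so that $\Gamma I_r\to N_d$ and $\langle H_d\rangle_t\to0$.
We also have $K\ge H_d$ and $\langle K\rangle_0=-\epsilon N_d$.
In the limit $t\to\infty$, Eq.~(\ref{eq:int}) therefore gives
\begin{equation}
(\Delta_W+\epsilon)I_r\le\tfrac12\Omega\sqrt{I_rI_e}.
\end{equation}
For $\epsilon\ge0$, it follows that $I_e/I_r\ge4(\Delta_W+\epsilon)^2/\Omega^2$.
Since $\bar\tau=(I_r+I_e)/N_d=(1+I_e/I_r)/\Gamma$, this proves Eq.~(\ref{eq:life}).

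For Eq.~(\ref{eq:early}), let $A$ be the set of sites not in $\ket{g}$.
Every $n_j^g$ commutes with $H$, the jumps and the observables considered.
We can thus treat each $A$ separately and average at the end.
Let $E(A)\le0$ be the lowest energy of $H_d$ when exactly the sites of $A$ are in the span of $\ket{e}$ and $\ket{r}$.
By an adiabatically dressed state, we mean any superposition or mixture of the corresponding ground states.
After decays and exchange, the atoms in $\ket{e}$ or $\ket{r}$ occupy a subset $A'\subseteq A$, and $H_d$ is block diagonal in $A'$.
Filling $A\setminus A'$ with atoms in $\ket{e}$ leaves the mean energy unchanged, so $E(A')\ge E(A)$ by the variational principle.
Consequently
\begin{equation}
K\ge H_d\ge E(A)=\langle K\rangle_0.
\label{eq:floor}
\end{equation}
The right side of Eq.~(\ref{eq:int}) is then nonpositive at all times.
This gives $I_r\le\beta_W^2I_e$, and hence $I_r\le p_W(I_r+I_e)\le p_WN_dt$, which is Eq.~(\ref{eq:early}).

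\subsection{Distribution of lost atoms}

Here we prove Eq.~(\ref{eq:tail}).
Fix $A$, and set $N_L=N_\ell+\sum_\alpha N_\alpha$ and $G=K-E(A)+\mu N_L$.
The operator $G$ commutes with $H$ and $N_L$, and annihilates the initial state.
From $\cL N_L=\Gamma N_r$ and Eqs.~(\ref{eq:drift2}) and (\ref{eq:floor}),
\begin{equation}
G\ge\mu N_L,\qquad \cD G\le\Gamma\mu p_W\Ntot.
\end{equation}
Apart from a constant, $G$ is a sum of one- and two-site terms.
Let $\Lambda$ bound the summed norms of the terms that touch any one site.
For summable interactions, $\Lambda$ is independent of $\Ntot$.

We use a standard commutator estimate (see, e.g., Ref.~\cite{arad}).
After $k-1$ commutators with $G$, a single-site operator $O$ becomes a sum of terms on at most $k$ sites each.
The next commutator multiplies their summed norm by at most $2k\Lambda$, so the $k$-fold commutator has norm at most $k!\,(2\Lambda)^k\norm{O}$.
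The coefficient of $\lambda^k$ in $O_\lambda=e^{\lambda G/2}Oe^{-\lambda G/2}$ thus has norm at most $\Lambda^k\norm{O}$.
Now
\begin{equation}
e^{-\lambda G/2}\left(\cL e^{\lambda G}\right)e^{-\lambda G/2}
=\sum_L\left\{(L_\lambda)^\dagger L_\lambda-\tfrac12\left[(L^\dagger L)_\lambda+{\rm h.c.}\right]\right\}.
\end{equation}
The right side vanishes at zeroth order in $\lambda$ and equals $\lambda\cD G$ at first order.
At order $k$, each summand has norm at most $(k+2)(\lambda\Lambda)^k\norm{L}^2$.
For $0\le x\le1/2$ we have $\sum_{k\ge2}(k+2)x^k\le10x^2$.
With $Q=\Gamma+\sum_\alpha\tau_\alpha^{-1}$, it follows that
\begin{equation}
\cL e^{\lambda G}\le\left(\lambda\Gamma\mu p_W+10Q\Lambda^2\lambda^2\right)\Ntot\,e^{\lambda G},
\qquad 0\le\lambda\le\frac{1}{2\Lambda}.
\end{equation}
Choose $\lambda=\min\{1/(2\Lambda),\ \delta\Gamma\mu p_W/(10Q\Lambda^2)\}$.
Integration gives
\begin{equation}
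\langle e^{\lambda\mu N_L}\rangle_t\le\langle e^{\lambda G}\rangle_t\le\exp\left[\lambda\mu(1+\delta)\Gamma p_W\Ntot t\right],
\end{equation}
where the first step uses $[G,N_L]=0$.
Markov's inequality now yields Eq.~(\ref{eq:tail}) with $m_0=1/(\lambda\mu)$.

\subsection{Long pulses with autoionization}

We assume that AI removes all Rydberg atoms after each pulse and that the ions leave before the next.
During a pulse, replace $c_\alpha$ by
\begin{equation}
c_\alpha(t)=w_\alpha\left[1+\Gamma\tau_\alpha\left(1-e^{-(t_p-t)/\tau_\alpha}\right)\right].
\end{equation}
This function lies between $w_\alpha$ and $w_\alpha[1+\Gamma\min(\tau_\alpha,t_p)]$.
It obeys $\dot c_\alpha-c_\alpha/\tau_\alpha=-(\Gamma+\tau_\alpha^{-1})w_\alpha$, so the cancellation leading to Eq.~(\ref{eq:Kc}) still occurs.
Equation~(\ref{eq:drift2}) then holds for $(\partial_t+\cL)K$ with the reduced $W$, and $\langle K\rangle_0=0$.
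At the end of the pulse, Eq.~(\ref{eq:X}) with $y=(\Delta+W)/\Omega$ gives
\begin{equation}
K\ge\Delta N_r+\tfrac12\Omega X\ge\tfrac12\Delta_WN_r-\frac{\Omega^2}{2(\Delta+W)}N_e.
\end{equation}
Integrating the first inequality of Eq.~(\ref{eq:drift2}) and using $\langle N_e\rangle\le N_d$, we obtain
\begin{equation}
\Gamma I_r+\langle N_r\rangle_{t_p}\le\left(\beta_W^2\Gamma t_p+\frac{\Omega^2}{\Delta^2-W^2}\right)N_d\le\beta_W^2(\Gamma t_p+4)N_d.
\end{equation}
The left side counts all atoms that decay or are ionized, which proves Eq.~(\ref{eq:pulse}).

\subsection{Other contaminant interactions}
\label{sec:other}

The proofs of Eqs.~(\ref{eq:life})--(\ref{eq:tail}) apply whenever $K_c$ satisfies Eq.~(\ref{eq:Kc}), vanishes on contaminant-free states and respects the same conservation laws.
As an example, add diagonal shifts between pairs of contaminants, of magnitude at most $u_{ij}$, and let $u=\max_i\sum_ju_{ij}$.
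Their total is at least $-\frac12u\sum_\alpha N_\alpha$, and it changes by at most $u$ when a contaminant appears or disappears.
Raising each $c_\alpha$ by $u$ restores positivity and pays for the disappearances.
Each appearance then costs at most $2u$, so Eq.~(\ref{eq:Kc}) holds with $W\to W+2bu$.
An ion, modeled as a static attraction with a finite residence time, is a contaminant with $J=0$ and $U<0$.

\section{Avalanches above threshold}

\subsection{Construction}

Here we show that no bound of the form $1-S(t)\le C\Gamma\beta^2t$ holds for all arrays with a given $\rho=W/\Delta>1$.
We place the atoms on a finite $z$-regular graph.
For every $z\ge3$, such graphs exist with arbitrarily large girth (shortest cycle length)~\cite{erdos}.
Set $V=J=0$, and let a contaminant shift $\ket{r}$ by $-\Delta$ on each adjacent site, so that $w=z\Delta$.
A decay creates a contaminant with probability $b$.
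It passes through stages $\alpha=1,\dots,s$ and then to $\ket{\ell}$, leaving each stage at rate $s/\tau$.
Its mean lifetime is $\tau$.

Let $H_c=\sum_\alpha H_\alpha$ and $c_\alpha=w[1+\Gamma\tau(s-\alpha+1)/s]$.
Then $K_c\ge0$, and
\begin{equation}
\cD H_c\le\Gamma w\sum_\alpha N_\alpha+\frac{sw}{\tau}N_s,\qquad
\cD\sum_\alpha c_\alpha N_\alpha=\Gamma bc_1N_r-\Gamma w\sum_\alpha N_\alpha-\frac{sw}{\tau}N_s.
\end{equation}
Thus Eq.~(\ref{eq:Kc}) holds with $W=bw(1+\Gamma\tau)$, as in Eq.~(\ref{eq:W}), and our bounds apply to this family when $W<\Delta$.
We now fix $b=\rho/[z(1+\Gamma\tau)]$ with $z>\rho$, and start every atom in its dressed state.

\subsection{Branching limit}

In a quantum-jump description, the surviving atoms evolve independently between jumps.
An atom with $h$ contaminant neighbors is a damped two-level system with detuning $(1-h)\Delta$.
Let $\Delta\to\infty$ with the graph, $t$, $\Omega$ and all rates fixed.
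For $h\ne1$, the transition amplitudes between $\ket{e}$ and $\ket{r}$ vanish uniformly on $[0,t]$.
For $h=1$, the atom is driven resonantly.
The first decay has probability density $\Ntot\Gamma\beta^2[1+o(1)]$, uniformly on $[0,t]$.

Take the girth larger than $2d+1$, and count decays until one occurs at distance $d$ from the first.
Up to then the process explores a tree, and each atom is resonant only while its parent is a contaminant.
The number of jumps is bounded, so dominated convergence gives a branching process in the limit.
An atom whose parent lives for a time $\sigma$ eventually decays with probability $1-|a_e(\sigma)|^2$, where $a_e$ is the no-jump amplitude of $\ket{e}$ under resonant driving.
Let $P$ be the average of this probability over $\sigma$.
Each contaminant after the first then has a mean number of contaminant offspring
\begin{equation}
R_0=(z-1)bP=\rho\,\frac{(1-1/z)P}{1+\Gamma\tau}.
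\end{equation}
As $\Gamma\to0$, $P$ tends to the mean of $\sin^2(\Omega\sigma/2)$.
For $\Omega\tau=\pi$ this mean tends to 1 as $s\to\infty$, because $\sigma$ has variance $\tau^2/s$.
For $s=1$ it tends to $1/2$ as $\Omega\tau\to\infty$.
We can therefore fix finite parameters with $R_0>1$ for any $\rho>1$, and with $s=1$ for any $\rho>2$.

Let $M(t')$ be the mean number of decays within a time $t'$ of the first, on the infinite tree.
It is nondecreasing, and it diverges as $t'\to\infty$ because $\sum_kR_0^k=\infty$.
Monotone convergence in $d$ gives
\begin{equation}
\liminf_{d\to\infty}\ \liminf_{\Delta\to\infty}\ \frac{1-S(t)}{\Gamma\beta^2t}\ge\frac1t\int_0^tM(t')\,dt'.
\end{equation}
The right side exceeds any $C$ for large enough $t$, which proves the claim.

\section{Estimates for strontium}

\subsection{Transition rates and exchange energies}

Unlike the preceding sections, this one relies on approximate atomic data.
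The $5s47s\,{}^3S_1$ state has effective principal number $\nu=43.63$~\cite{cao}.
The ${}^3P_J$ quantum defects are close to 2.88~\cite{vaillant}, so the contaminants form pairs of manifolds near $\nu\pm k$, with $k=1/2,3/2,\dots$.
Their transition frequencies are $f_k\approx k\times79$\,GHz.
Semiclassically, the radial matrix elements are Fourier components of a radial Kepler orbit (see, e.g., Ref.~\cite{kaulakys}),
\begin{equation}
R_k=\nu^2a_0\,g_k,\qquad
g_k=\frac{1}{\pi k}\int_0^\pi\sin\phi\,\sin[k(\phi+\sin\phi)]\,d\phi.
\end{equation}
The values in Table~\ref{tab:supp} exhaust the sum rule $2\sum_kg_k^2=5/2$ to about 0.1\%.
In atomic units, with $\alpha_{\rm fs}$ the fine-structure constant, the free-space decay rate into pair $k$ is
\begin{equation}
\gamma_k=\frac{4\alpha_{\rm fs}^3k^3g_k^2}{3\nu^5}\coth\frac{\pi f_k}{k_BT}.
\end{equation}

We take a magnetic field normal to the array that resolves the sublevels, and keep only resonant exchange.
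Suppose that $\ket{\alpha}$ carries a fraction $\xi_\alpha$ of the line strength for its polarization.
Then
\begin{equation}
|J^\alpha_{ij}|=\zeta_\alpha\xi_\alpha\,\frac{e^2R_k^2/3}{4\pi\epsilon_0r_{ij}^3},
\end{equation}
with $\zeta_\alpha=1$ for $\pi$ transitions and $1/2$ for $\sigma$ transitions.
This state receives a share $\xi_\alpha/3$ of the decays into its manifold.
Clebsch--Gordan coefficients give $\frac13\sum_\alpha\zeta_\alpha\xi_\alpha^2=19/54$ if $\ket{r}$ has $m_J=0$, and $43/108$ if $|m_J|=1$.
We use 0.40.
The infinite square lattice has $\sum_{j\ne i}(a/r_{ij})^3=9.03$, which bounds every finite array.
For $a=1.725\,\mu$m, the branching-averaged binding energy is then $\bar w_k=2\pi\times829\,g_k^2$\,MHz.

\begin{table}[h]
\caption{\label{tab:supp}\textbf{Semiclassical data for the contaminants of $5s47s\,{}^3S_1$.}}
\begin{tabular}{ccccccc}
\toprule
 & & & & \multicolumn{3}{c}{$\gamma_k$ (s$^{-1}$)}\\
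$k$ & $f_k$ (GHz) & $|g_k|$ & $\bar w_k/2\pi$ (MHz) & 300\,K & 45\,K & 4\,K\\
\midrule
1/2 & 40 & 1.106 & 1010 & 6500 & 980 & 89\\
3/2 & 119 & 0.145 & 17.3 & 1010 & 150 & 16\\
5/2 & 198 & 0.058 & 2.8 & 450 & 68 & 8.7\\
7/2 & 277 & 0.033 & 0.9 & 280 & 42 & 6.6\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Filtered environment}

We multiply $\gamma_{1/2}$ by $\eta$ and leave the other rates at their free-space values, so that
\begin{equation}
W=\frac{1+\Gamma\tau_\alpha}{\Gamma}\Big(\eta\,\gamma_{1/2}\bar w_{1/2}+\sum_{k\ge3/2}\gamma_k\bar w_k\Big).
\end{equation}
Terms beyond Table~\ref{tab:supp} add less than 1\%.
The partial lifetimes of 51 and $86\,\mu$s quoted in Ref.~\cite{cao} give $\Gamma=3.1\times10^4$\,s$^{-1}$ at room temperature.
We count both channels as loss, whereas the limit plotted there counts only the first.
Subtracting the filtered transitions gives $2.5\times10^4$\,s$^{-1}$.
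Using the total BBR rate $4\alpha_{\rm fs}^3k_BT/3\nu^2$~\cite{gallagher}, we take $2.1\times10^4$\,s$^{-1}$ at 45\,K and $2.0\times10^4$\,s$^{-1}$ at 4\,K.
Table~\ref{tab:main} follows with $\Gamma\tau_1=18.9$ for $\Delta/2\pi=6$\,MHz and $\Gamma\tau_1=67.0$ for 12\,MHz.

In a 3\,mm square tube, 40\,GHz power is attenuated by five orders of magnitude per centimeter.
The attainable $\eta$ will therefore be set by wall losses and optical apertures, which we have not modeled.
The omitted interactions can also matter for the guarantee.
A photoion with branching ratio $10^{-2}$ and $w=2\pi\times1$\,GHz, plausible magnitudes at 300\,K, would add about 10\,MHz to $W/2\pi$.
At 4\,K, where $b\sim2\times10^{-3}$, contaminant pair shifts with $u=2\pi\times1$\,GHz would add about 4\,MHz by Section~\ref{sec:other}.
These terms scale as $a^{-4}$ and $a^{-6}$, respectively.
Neither grows without bound in $\Ntot$, so they move the operating point but preserve the independence of system size.

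\end{document}
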